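\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}

\begin{document}

\title[A short proof of decay for the Euler-Maxwell system]{A short proof of global existence and time decay for the non-isentropic Euler-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Wang and Kawashima on global existence and $L^q$ decay for the non-isentropic Euler-Maxwell system in $\R^3$, including the rate $(1+t)^{-11/4}$ for the density and the temperature. The linear decay comes from the energy identity applied to a solution and its first two time derivatives. The nonlinear decay comes from one continuity argument. No Green's function or time-weighted energy estimate is used, and the regularity required for decay drops from $H^{13}$ to $H^8$.
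\end{abstract}

\maketitle

\noindent{\bf AMS Subject Classification:} 35A01, 35B40, 35L45, 35L60, 35Q35

\section{Introduction and main results}

This paper concerns small smooth solutions of the non-isentropic Euler-Maxwell system with relaxation,
\begin{equation}\label{1.1}
\left\{\begin{aligned}
&\pa_t n+\nabla\cdot(nu)=0,\\
&\pa_t u+(u\cdot\nabla)u+\nabla\theta+\theta\nabla\ln n+u=-(E+u\times B),\\
&\pa_t\theta+u\cdot\nabla\theta+\tfrac23\theta\nabla\cdot u=\tfrac13|u|^2-(\theta-1),\\
&\pa_tE-\nabla\times B=nu,\\
&\pa_tB+\nabla\times E=0,\\
&\nabla\cdot E=1-n,\quad\nabla\cdot B=0,\qquad (t,x)\in(0,\infty)\times\R^3.
\end{aligned}\right.
\end{equation}
The unknowns are the density $n>0$, velocity $u$ and temperature $\theta>0$ of an electron fluid in a uniform ion background, together with the electric field $E$ and the magnetic field $B$. We prescribe
\begin{equation}\label{1.2}
[n,u,\theta,E,B]|_{t=0}=[n_0,u_0,\theta_0,E_0,B_0],
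\end{equation}
subject to
\begin{equation}\label{1.3}
\nabla\cdot E_0=1-n_0,\qquad\nabla\cdot B_0=0.
\end{equation}

For the isentropic model, small global solutions were constructed by Duan \cite{Duan}, Peng, Wang and Gu \cite{PWG}, and Ueda, Wang and Kawashima \cite{UWK}. Their decay is studied in \cite{Duan,UK,TWW,XMK}. Feng, Wang and Kawashima \cite{FWK} extended Duan's $L^q$ rates to \eqref{1.1}, for data small in $H^{13}$ with $[u_0,E_0,B_0]$ small in $L^1$. They solve the linearized system explicitly through the roots of two cubic equations, and then combine time-weighted and high-order energy estimates with a succession of Duhamel arguments. Tan and Wang \cite{TW} proved global existence for data small in $H^3$. By energy estimates in negative Sobolev and Besov spaces, they also obtained the faster $L^2$ rate $(1+t)^{-13/4}$ for $n-1$ and $\theta-1$. That rate requires $H^{14}$ data and a low-frequency hypothesis on $\theta_0-1$, so their result does not contain the one in \cite{FWK}.

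Our purpose is to prove the theorem of \cite{FWK} by a much shorter route. We obtain it in the following form.

\begin{theorem}\label{thm1.1}
Let $s\ge3$ be an integer and assume \eqref{1.3}. Put $U_0=[n_0-1,u_0,\theta_0-1,E_0,B_0]$. There are $\delta_0,C_0>0$, depending only on $s$, such that for $\|U_0\|_s\le\delta_0$ the problem \eqref{1.1}--\eqref{1.2} has a unique global solution with
\[
U=[n-1,u,\theta-1,E,B]\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1}),
\]
and $\sup_{t\ge0}\|U(t)\|_s\le C_0\|U_0\|_s$. Moreover, there are $\delta_1,C_1>0$ such that, if
\[
\epsilon:=\|U_0\|_8+\|[u_0,E_0,B_0]\|_{L^1}\le\delta_1,
\]
then for all $t\ge0$ and $2\le q\le\infty$,
\begin{align}
\|[n(t)-1,\theta(t)-1]\|_{L^q}&\le C_1\epsilon(1+t)^{-\frac{11}4},\label{1.4}\\
\|[u(t),E(t)]\|_{L^q}&\le C_1\epsilon(1+t)^{-2+\frac3{2q}},\label{1.5}\\
\|B(t)\|_{L^q}&\le C_1\epsilon(1+t)^{-\frac32+\frac3{2q}}.\label{1.6}
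\end{align}
\end{theorem}

This contains \cite[Theorem 1.1]{FWK}, where $s\ge4$ and $H^{13}$ stands in place of $H^8$. That theorem gives $u$ only the rate \eqref{1.6}; the rate \eqref{1.5} for $u$ is stated in \cite[Proposition 2.3]{FWK}. We do not claim that $H^8$ is minimal.

The proof has three steps. The first is a uniform $H^s$ bound. It is the standard argument, essentially Steps 1 and 2 in the proof of \cite[Theorem 3.1]{FWK} (see also \cite{Duan,PWG}). The error terms are all quadratic in the fluid variables, so no dissipation estimate for $E$ or $B$ is needed.

The second step is the linear decay. The splitting into longitudinal and transverse parts and the resulting pointwise bounds are essentially those of \cite{Duan,FWK}, but we derive them differently. We add up the energies of a solution and of its first two time derivatives. This sum dissipates $\Theta=\theta-1$, $u$, $\pa_tu$ and $\pa_t^2u$, and the equations express the remaining unknowns through these. Such recovery of undamped variables is the Kalman rank condition, used in \cite{BZ,CLSZ} with Lyapunov functionals built from cross terms. Energy estimates for time derivatives are a familiar device, applied to Euler-Maxwell equations by Peng \cite{Peng}. The faster decay of $[u,E]$ is read off from the equations with $\nabla\times B$ as a source, in the spirit of \cite{TWW,TW}.

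The third step is the nonlinear decay. We show by one continuity argument that the nonlinearity is $O((1+t)^{-2})$ in $L^1\cap H^6$. This is fast enough to carry all the algebraic linear rates over at once. The derivatives lost at high frequency are recovered by interpolation with the uniform $H^8$ bound. Interpolation against a bounded higher norm is also used in \cite{TWW,TW}, following Strain and Guo \cite{SG}. From the literature we use only the Moser inequalities and the local theory of symmetrizable hyperbolic systems.

We write $\|\cdot\|_m$ and $\langle\cdot,\cdot\rangle_m$ for the norm and inner product of $H^m=H^m(\R^3)$, with $\|f\|_m^2=\sum_{|\alpha|\le m}\|\pa^\alpha f\|_{L^2}^2$, and omit the index when $m=0$. The Fourier transform is $\hat f(k)=\int e^{-ix\cdot k}f(x)\,dx$. Constants $C$ may change from line to line, and $a\sim b$ means $C^{-1}a\le b\le Ca$.

Section 2 reformulates the problem and bounds the nonlinearity. Sections 3, 4 and 5 carry out the three steps.

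\section{Reformulation of system \eqref{1.1}}

Set
\[
\rho=n-1,\qquad\Theta=\theta-1,\qquad V=[\rho,u,\Theta],\qquad U=[V,E,B].
\]
The evolution equations in \eqref{1.1} become $\pa_tU=LU+g$ with $g=[g_1,g_2,g_3,g_4,0]$, that is,
\begin{equation}\label{2.1}
\left\{\begin{aligned}
&\pa_t\rho=-\nabla\cdot u+g_1, && g_1=-\nabla\cdot(\rho u),\\
&\pa_tu=-\nabla(\rho+\Theta)-u-E+g_2,\quad && g_2=-(u\cdot\nabla)u-\tfrac{\Theta-\rho}{1+\rho}\nabla\rho-u\times B,\\
&\pa_t\Theta=-\tfrac23\nabla\cdot u-\Theta+g_3, && g_3=-u\cdot\nabla\Theta-\tfrac23\Theta\nabla\cdot u+\tfrac13|u|^2,\\
&\pa_tE=\nabla\times B+u+g_4, && g_4=\rho u,\\
&\pa_tB=-\nabla\times E.
\end{aligned}\right.
\end{equation}
Call $F=[F_1,\dots,F_5]$ \emph{admissible} if $\nabla\cdot F_4=-F_1$ and $\nabla\cdot F_5=0$. The source $g$ is admissible, and so is $U_0$ by \eqref{1.3}. Since \eqref{2.1} gives $\pa_t(\nabla\cdot E+\rho)=\pa_t\nabla\cdot B=0$, the solution $U(t)$ stays admissible. Thus the last line of \eqref{1.1} holds automatically, and Theorem \ref{thm1.1} amounts to the next two propositions.

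\begin{prop}\label{prop2.1}
Let $s\ge3$. There are $\delta_0,C_0>0$ such that each admissible $U_0$ with $\|U_0\|_s\le\delta_0$ gives a unique solution $U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$ of \eqref{2.1}. For all $t\ge0$ it satisfies $\|U(t)\|_s\le C_0\|U_0\|_s$ and $\|V(t)\|_{L^\infty}\le\frac12$.
\end{prop}

\begin{prop}\label{prop2.2}
If $U_0$ is admissible and $\epsilon$ is small enough, this solution satisfies \eqref{1.4}--\eqref{1.6}.
\end{prop}

Both proofs use the following classical inequalities.

\begin{lemma}[Moser inequalities; see {\cite[Chapter 13, \S3]{Taylor}}]\label{L2.1}
If $f,h\in H^m\cap L^\infty$ and $|\alpha|+|\beta|\le m$, then
\begin{equation}\label{2.2}
\|\pa^\alpha f\,\pa^\beta h\|\le C\big(\|f\|_{L^\infty}\|h\|_m+\|h\|_{L^\infty}\|f\|_m\big).
\end{equation}
If $\Phi$ is smooth on the open unit ball, $\Phi(0)=0$ and $\|V\|_{L^\infty}\le\frac12$, then $\|\Phi(V)\|_m\le C\|V\|_m$.
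\end{lemma}

Since $H^2\subset L^\infty$, Leibniz's rule and \eqref{2.2} give, for $s\ge3$ and $|\alpha|\le s$,
\begin{equation}\label{2.3}
\|fh\|_s\le C\|f\|_s\|h\|_s,\qquad
\|\pa^\alpha(fh)-f\pa^\alpha h\|\le C\|\nabla f\|_{s-1}\|h\|_{s-1}.
\end{equation}

\begin{lemma}\label{L2.2}
If $m\ge2$, $U\in H^{m+1}$ and $\|V\|_{L^\infty}\le\frac12$, then
\begin{align}
\|g\|_{L^1}&\le C\|V\|\,\|U\|_1,\label{2.4}\\
\|g\|_m&\le C\big(\|V\|_{L^\infty}\|U\|_{m+1}+\|B\|_{L^\infty}\|u\|_m\big).\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
Apart from $u\times B$, every term of $g$ has the form $\Phi(V)\pa^\beta V_i$, where $\Phi(0)=0$, $|\beta|\le1$ and $V_i$ is a component of $V$. As $|\Phi(V)|\le C|V|$, the Cauchy-Schwarz inequality gives \eqref{2.4}. Lemma \ref{L2.1} at order $m+1$ gives $\|\Phi(V)\pa^\beta V_i\|_m\le C\|V\|_{L^\infty}\|V\|_{m+1}$. At order $m$ it gives $\|u\times B\|_m\le C(\|u\|_{L^\infty}\|B\|_m+\|B\|_{L^\infty}\|u\|_m)$.
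\end{proof}

\section{Global solutions of system \eqref{2.1}}

The fluid equations can be written as
\begin{equation}\label{3.1}
\pa_tV+\sum_{j=1}^3A_j(V)\pa_jV+[0,u+E,\Theta]=h:=[0,-u\times B,\tfrac13|u|^2].
\end{equation}
Here, with $e_1,e_2,e_3$ the standard basis of $\R^3$,
\[
A_j=u_jI_5+\begin{pmatrix}0&ne_j^T&0\\ \frac\theta ne_j&0&e_j\\0&\frac23\theta e_j^T&0\end{pmatrix},
\qquad\text{and we put}\qquad
S=\operatorname{diag}\Big(\frac\theta{n^2},\,I_3,\,\frac3{2\theta}\Big).
\]
For $|V|<1$ the matrix $S$ is positive definite and each $SA_j$ is symmetric. The Maxwell equations are symmetric as they stand. Hence \eqref{2.1} is symmetrizable hyperbolic, and the standard local theory applies.

\begin{lemma}[Local existence; see \cite{Kato,Majda}]\label{L3.1}
Let $s\ge3$, $U_0\in H^s$ and $\|[\rho_0,u_0,\Theta_0]\|_{L^\infty}\le\frac12$. Then \eqref{2.1} has a unique solution $U\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ with $U(0)=U_0$, where $T>0$ depends only on $s$ and an upper bound for $\|U_0\|_s$.
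\end{lemma}

\subsection{A priori estimate}

\begin{lemma}\label{L3.2}
Let $s\ge3$. There are $\delta>0$ and $C_0\ge1$, independent of $T$, such that every admissible solution in the class of Lemma \ref{L3.1} with $\sup_{[0,T]}\|U\|_s\le\delta$ satisfies $\sup_{[0,T]}\|U\|_s\le C_0\|U_0\|_s$.
\end{lemma}

\begin{proof}
Take $\delta\le1$ so small that $|V|\le\frac12$. The constants $C$ below do not depend on $\delta$.

\emph{Step 1. Dissipation of $u$ and $\Theta$.} For $|\alpha|\le s$, apply $\pa^\alpha$ to \eqref{3.1} and to the Maxwell equations, and pair the results with $S\pa^\alpha V$, $\pa^\alpha E$ and $\pa^\alpha B$. For $|\alpha|=s$ this is justified by Friedrichs mollifiers in the usual way. The curl terms cancel, as do the two terms $\langle\pa^\alpha u,\pa^\alpha E\rangle$. What remains is
\begin{align*}
&\frac12\frac d{dt}\Big(\langle S\pa^\alpha V,\pa^\alpha V\rangle+\|\pa^\alpha[E,B]\|^2\Big)+\|\pa^\alpha u\|^2+\Big\langle\frac3{2\theta}\pa^\alpha\Theta,\pa^\alpha\Theta\Big\rangle\\
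&\qquad=\tfrac12\langle Q\pa^\alpha V,\pa^\alpha V\rangle+\langle R_\alpha,S\pa^\alpha V\rangle+\langle\pa^\alpha(\rho u),\pa^\alpha E\rangle,
\end{align*}
where
\[
Q=\pa_tS+\sum_j\pa_j(SA_j),\qquad R_\alpha=\pa^\alpha h-\sum_j\big(\pa^\alpha(A_j\pa_jV)-A_j\pa^\alpha\pa_jV\big).
\]
By \eqref{3.1} and $H^2\subset L^\infty$ we have $\|Q\|_{L^\infty}\le C\delta$. By \eqref{2.3} and Lemma \ref{L2.1}, we have $\|R_\alpha\|\le C\delta\|V\|_s$ and $\|\rho u\|_s\le C\|V\|_s^2$. Also $\frac3{2\theta}\ge1$. Summing over $\alpha$ gives
\begin{equation}\label{3.2}
\frac{d\mathcal E}{dt}+\|[u,\Theta]\|_s^2\le C\delta\|V\|_s^2,
\end{equation}
where $\mathcal E=\frac12\sum_{|\alpha|\le s}\big(\langle S\pa^\alpha V,\pa^\alpha V\rangle+\|\pa^\alpha[E,B]\|^2\big)\sim\|U\|_s^2$.

\emph{Step 2. Dissipation of $\rho$.} Let $\mathcal I=\langle u,\nabla\rho\rangle_{s-1}$. Gauss's law gives $\langle E,\nabla\rho\rangle_{s-1}=\|\rho\|_{s-1}^2$. So the first two equations of \eqref{2.1} yield
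\[
\frac{d\mathcal I}{dt}+\|\nabla\rho\|_{s-1}^2+\|\rho\|_{s-1}^2
=\langle g_2-u-\nabla\Theta,\nabla\rho\rangle_{s-1}+\langle\nabla\cdot u-g_1,\nabla\cdot u\rangle_{s-1}.
\]
Since $\|g\|_{s-1}\le C\delta\|V\|_s$ by \eqref{2.5}, Young's inequality gives
\begin{equation}\label{3.3}
\frac{d\mathcal I}{dt}+\frac12\|\rho\|_s^2\le C\|[u,\Theta]\|_s^2+C\delta\|V\|_s^2.
\end{equation}

Now fix $\kappa>0$, independent of $\delta$, so small that $\mathcal E+\kappa\mathcal I\sim\|U\|_s^2$ and that \eqref{3.2} and \eqref{3.3} imply
\[
\frac d{dt}(\mathcal E+\kappa\mathcal I)+\Big(\frac\kappa2-C\delta\Big)\|V\|_s^2\le0.
\]
For small $\delta$, the quantity $\mathcal E+\kappa\mathcal I$ is therefore nonincreasing.
\end{proof}

\subsection{Proof of Proposition \ref{prop2.1}}
Take $\delta_0=\delta/(2C_0)$. As long as $\|U(t)\|_s\le\delta$, Lemma \ref{L3.2} gives $\|U(t)\|_s\le C_0\|U_0\|_s\le\delta/2$. By continuity this bound holds on the whole interval of existence. Lemma \ref{L3.1} then extends the solution uniquely to all $t\ge0$. \qed

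\section{The linearized equations}

Let $F$ be admissible. In this section $[\rho,u,\Theta,E,B]=e^{tL}F$ denotes the solution of \eqref{2.1} with $g=0$ and initial value $F$. We write
\[
F^\flat=[F_2,F_4,F_5],\qquad\lambda=(1+|k|^2)^{1/2},\qquad\eta=|k|^2/\lambda^4.
\]

\subsection{Pointwise estimates in frequency}

\begin{lemma}\label{L4.1}
There are $\gamma,C>0$ such that, for $t\ge0$ and $k\ne0$,
\begin{align*}
|[\hat\rho,\hat\Theta]|&\le Ce^{-\gamma t}|\hat F|,\\
|\hat B|&\le Ce^{-\gamma\eta t}|\hat F^\flat|,\\
|[\hat u,\hat E]|&\le Ce^{-\gamma t}|\hat F|+C\min\{1,|k|\}\,e^{-\gamma\eta t}|\hat F^\flat|.
\end{align*}
\end{lemma}

\begin{proof}
Fix $k\neq0$, drop the hats, and denote $\pa_t$ by a prime. Then $W=[\rho,u,\Theta,E,B]$ solves
\begin{equation}\label{4.1}
\begin{gathered}
\rho'=-ik\cdot u,\qquad u'=-ik(\rho+\Theta)-u-E,\qquad\Theta'=-\tfrac23ik\cdot u-\Theta,\\
E'=ik\times B+u,\qquad B'=-ik\times E.
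\end{gathered}
\end{equation}

\emph{Step 1. A Lyapunov functional.} Every solution of \eqref{4.1} obeys the energy identity
\[
H(W)'=-2|u|^2-3|\Theta|^2,\qquad H(W):=|\rho|^2+|u|^2+\tfrac32|\Theta|^2+|E|^2+|B|^2.
\]
The derivatives $W'$ and $W''$ also solve \eqref{4.1}, and $|W'|\le C\lambda|W|$, $|W''|\le C\lambda^2|W|$. Hence
\[
\mathcal L:=H(W)+\lambda^{-2}H(W')+\lambda^{-4}H(W'')
\]
satisfies, uniformly in $k$,
\begin{equation}\label{4.2}
\mathcal L\sim|W|^2,\qquad\mathcal L'\le-D^2,\qquad D^2:=|u|^2+|\Theta|^2+\lambda^{-2}|u'|^2+\lambda^{-4}|u''|^2.
\end{equation}

Project the vectors $u,E$ onto $k$ and onto its orthogonal complement. Since $F$ is admissible, this splits $W(0)$ into a part in each of the two spaces
\[
X_\parallel=\{u,E\in\mathbb Ck,\ B=0,\ \rho=-ik\cdot E\},\qquad
X_\perp=\{\rho=\Theta=0,\ k\cdot u=k\cdot E=k\cdot B=0\}.
\]
Both spaces are invariant under \eqref{4.1}, so we may treat them separately.

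\emph{Step 2. Solutions in $X_\parallel$.} Here $ik\rho=|k|^2E$, and the equation for $u$ reads $\lambda^2E=-u'-u-ik\Theta$. Thus
\[
(|\rho|^2+|E|^2)^{1/2}=\lambda|E|\le3D.
\]
So $|W|^2\le CD^2$, and \eqref{4.2} gives, for some $\gamma>0$,
\begin{equation}\label{4.3}
|W(t)|\le Ce^{-\gamma t}|W(0)|.
\end{equation}

\emph{Step 3. Solutions in $X_\perp$.} Here $E=-u-u'$ and $ik\times B=E'-u=-u-u'-u''$. Thus
\[
|E|\le2\lambda D,\qquad|k||B|\le3\lambda^2D.
\]
So $\eta|W|^2\le CD^2$. After decreasing $\gamma$, which we may take at most $\frac14$, \eqref{4.2} gives
\begin{equation}\label{4.4}
|W(t)|\le Ce^{-\gamma\eta t}|W(0)|.
\end{equation}
Furthermore, $[u,E]$ is a forced damped oscillator:
\[
\begin{pmatrix}u\\E\end{pmatrix}'=\begin{pmatrix}-1&-1\\1&0\end{pmatrix}\begin{pmatrix}u\\E\end{pmatrix}+\begin{pmatrix}0\\ik\times B\end{pmatrix}.
\]
The matrix has eigenvalues $(-1\pm i\sqrt3)/2$. Variation of constants, \eqref{4.4} and $\gamma\eta\le\frac14$ give
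\begin{equation}\label{4.5}
\begin{aligned}
|[u,E](t)|&\le C\Big(e^{-t/2}+|k|\int_0^te^{-(t-\tau)/2}e^{-\gamma\eta\tau}d\tau\Big)|W(0)|\\
&\le C\big(e^{-\gamma t}+|k|e^{-\gamma\eta t}\big)|W(0)|.
\end{aligned}
\end{equation}

The initial values of the parts in $X_\parallel$ and $X_\perp$ have norms at most $|\hat F|$ and $|\hat F^\flat|$ respectively. The first part has no $B$ component, and the second has no $\rho$ or $\Theta$ component. The lemma follows from \eqref{4.3} and \eqref{4.4}, using \eqref{4.5} for $[u,E]$ when $|k|\le1$.
\end{proof}

\subsection{Time-decay estimates}
Put $\|F\|_Z=\|F\|_6+\|F^\flat\|_{L^1}$, and recall that $V=[\rho,u,\Theta]$.

\begin{lemma}\label{L4.2}
For $t\ge0$ we have
\begin{equation}\label{4.6}
\begin{aligned}
\|B\|_3&\le C(1+t)^{-\frac34}\|F\|_Z,&\qquad\|B\|_{L^\infty}&\le C(1+t)^{-\frac32}\|F\|_Z,\\
\|[V,E]\|_3&\le C(1+t)^{-\frac54}\|F\|_Z,&\qquad\|[V,E]\|_{L^\infty}&\le C(1+t)^{-2}\|F\|_Z,
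\end{aligned}
\end{equation}
and
\begin{equation}\label{4.7}
\|[\rho,\Theta]\|_2\le Ce^{-\gamma t}\|F\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{4.7} follows from Lemma \ref{L4.1} and Plancherel's theorem. For \eqref{4.6} we use $\|f\|_3\sim\|\lambda^3\hat f\|_{L^2}$ and $\|f\|_{L^\infty}\le\|\hat f\|_{L^1}\le C\|f\|_2$. The terms $e^{-\gamma t}|\hat F|$ in Lemma \ref{L4.1} contribute at most $Ce^{-\gamma t}\|F\|_3$ to either norm. It remains to bound
\[
w_j=\min\{1,|k|\}^je^{-\gamma\eta t}|\hat F^\flat|,
\]
with $j=0$ for $B$ and $j=1$ for $[u,E]$.

On $|k|\le1$ we have $\lambda\sim1$, $\eta\ge|k|^2/4$ and $|\hat F^\flat|\le\|F^\flat\|_{L^1}$. Rescaling $k$ by $(1+t)^{1/2}$ gives
\[
\|w_j\|_{L^p(|k|\le1)}\le C(1+t)^{-\frac j2-\frac3{2p}}\|F^\flat\|_{L^1},\qquad p=1,2.
\]
These are the four rates in \eqref{4.6}.

On $|k|\ge1$ we have $\eta\ge1/(4|k|^2)$, so $e^{-\gamma\eta t}\le C_l|k|^l(1+t)^{-l/2}$ for every $l\ge0$. Take $l=3$ for the $L^2$ norm. For the $L^1$ norm, take $l=4$ and use the Cauchy-Schwarz inequality with $|k|^{-2}\in L^2(|k|\ge1)$. This gives
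\[
\|\lambda^3w_j\|_{L^2(|k|\ge1)}\le C(1+t)^{-\frac32}\|F\|_6,\qquad
\|w_j\|_{L^1(|k|\ge1)}\le C(1+t)^{-2}\|F\|_6.\qedhere
\]
\end{proof}

\section{Decay rates for system \eqref{2.1}}

We now prove Proposition \ref{prop2.2}. We may assume $\epsilon>0$. For small $\epsilon$, Proposition \ref{prop2.1} with $s=8$ gives a global solution with $\|U(t)\|_8\le C_0\epsilon$ and $|V|\le\frac12$. By uniqueness it coincides with the solution obtained for any other $s$. Duhamel's formula reads
\begin{equation}\label{5.1}
U(t)=e^{tL}U_0+\int_0^te^{(t-\tau)L}g(\tau)\,d\tau.
\end{equation}
Both $U_0$ and $g(\tau)$ are admissible, so Lemma \ref{L4.2} applies to them. Note that $\|U_0\|_Z\le\epsilon$.

\subsection{Decay of $u$, $E$ and $B$}
Define the continuous function
\begin{align*}
M(t)=\sup_{0\le\tau\le t}\Big\{\|U(\tau)\|_8&+(1+\tau)^{\frac34}\|B(\tau)\|_3+(1+\tau)^{\frac32}\|B(\tau)\|_{L^\infty}\\
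&+(1+\tau)^{\frac54}\|[V,E](\tau)\|_3+(1+\tau)^2\|[V,E](\tau)\|_{L^\infty}\Big\}.
\end{align*}
Let $0\le\tau\le t$ and write $M=M(t)$. By the definition of $M$ and Sobolev interpolation,
\[
\|U(\tau)\|_3\le CM(1+\tau)^{-\frac34},\qquad
\|u(\tau)\|_6\le C\|u(\tau)\|_3^{2/5}\|u(\tau)\|_8^{3/5}\le CM(1+\tau)^{-\frac12}.
\]
Lemma \ref{L2.2} therefore gives
\begin{align*}
\|g(\tau)\|_{L^1}&\le C\|V\|\,\|U\|_1\le CM^2(1+\tau)^{-\frac54-\frac34},\\
\|g(\tau)\|_6&\le C\big(\|V\|_{L^\infty}\|U\|_7+\|B\|_{L^\infty}\|u\|_6\big)\le CM^2\big((1+\tau)^{-2}+(1+\tau)^{-\frac32-\frac12}\big).
\end{align*}
In other words,
\begin{equation}\label{5.2}
\|g(\tau)\|_Z\le CM^2(1+\tau)^{-2}.
\end{equation}

Splitting the integral at $t/2$ shows that
\[
\int_0^t(1+t-\tau)^{-a}(1+\tau)^{-2}d\tau\le C(1+t)^{-a}\qquad\text{for }0\le a\le2.
\]
All four exponents in \eqref{4.6} lie in this range. Hence \eqref{5.1}, \eqref{4.6} and \eqref{5.2} bound the four weighted terms in $M$, while Proposition \ref{prop2.1} bounds the term $\|U\|_8$. We obtain a constant $C_2$ such that
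\[
M(0)\le C_2\epsilon,\qquad M(t)\le C_2\epsilon+C_2M(t)^2\quad\text{for all }t\ge0.
\]
If $4C_2^2\epsilon<1$, then $M$ cannot take the value $2C_2\epsilon$. By continuity,
\begin{equation}\label{5.3}
M(t)\le2C_2\epsilon\qquad\text{for all }t\ge0.
\end{equation}
The inequality $\|f\|_{L^q}\le\|f\|^{2/q}\|f\|_{L^\infty}^{1-2/q}$ now gives \eqref{1.5} and \eqref{1.6}.

\subsection{Decay of $\rho$ and $\Theta$}
By \eqref{2.5} with $m=2$ and \eqref{5.3},
\[
\|g(\tau)\|_2\le C\big(\|V\|_{L^\infty}\|U\|_3+\|B\|_{L^\infty}\|u\|_2\big)
\le C\epsilon^2\big((1+\tau)^{-2-\frac34}+(1+\tau)^{-\frac32-\frac54}\big).
\]
Both exponents equal $-\frac{11}4$. So \eqref{5.1} and \eqref{4.7} give
\[
\|[\rho,\Theta](t)\|_2\le C\epsilon e^{-\gamma t}+C\epsilon^2\int_0^te^{-\gamma(t-\tau)}(1+\tau)^{-\frac{11}4}d\tau\le C\epsilon(1+t)^{-\frac{11}4}.
\]
Since $H^2\subset L^2\cap L^\infty$, this is \eqref{1.4} for all $2\le q\le\infty$. Proposition \ref{prop2.2}, and with it Theorem \ref{thm1.1}, is proved. \qed

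\end{document}
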